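\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On the Finite Residual of Hyperbolic Groups with Engulfing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minasyan proved that if an $s$-generated hyperbolic group engulfs its proper free quasiconvex subgroups of rank $s$, then the intersection of its finite index subgroups is finite. We show that, for every $s\ge 2$, the groups arising as this intersection are exactly the finite abelian groups. In particular, such a hyperbolic group need not be residually finite. We also prove a converse to Minasyan's theorem.
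\end{abstract}

\maketitle

\section{Introduction}

The {\it finite residual} $Q(G)$ of a group $G$ is the intersection of its subgroups of finite index. It is the closure of the trivial subgroup in the profinite topology, and it is trivial exactly when $G$ is residually finite. Subgroups that are closed in this topology are called {\it separable}, and a hyperbolic group all of whose quasiconvex subgroups are separable is called GFERF.

A much weaker demand on a subgroup is that it should not be dense, that is, it should lie in some proper subgroup of finite index. Such a subgroup is said to be {\it engulfed}. Long \cite{Long} discovered that in negative curvature engulfing comes close to implying separability. Niblo and Williams \cite{NW} carried his method over to word hyperbolic groups, and Minasyan strengthened their results as follows.

\begin{thmA}[{\cite[Thm. 1]{Min}}]
Let $G$ be a hyperbolic group generated by $s$ elements. If all proper free quasiconvex subgroups of rank $s$ are engulfed in $G$, then $Q(G)$ is finite. In particular, $G$ is residually finite provided that it is torsion-free.
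\end{thmA}

\begin{thmB}[{\cite[Thm. 2]{Min}}]
If all proper quasiconvex subgroups of a hyperbolic group $G$ are engulfed, then the profinite closure of each quasiconvex subgroup $H$ is $HQ(G)$.
\end{thmB}

It is natural to ask whether the assumptions of Theorem A force $G$ to be residually finite in the presence of torsion too. Hyperbolic groups that are not residually finite have recently been constructed by OpenAI \cite{OpenAI}, and non-sofic ones by Sandhu and Thom \cite{ST}. These groups are torsion-free, so their finite residuals are infinite and they do not satisfy the assumptions of Theorem A.

Our main result answers the question in the negative and gives the exact form of the conclusion of Theorem A. A group is called {\it $s$-generated} if it can be generated by at most $s$ elements.

\begin{thm}\label{thm:main}
For every integer $s \ge 2$ and every group $Q$, the following are equivalent.
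\begin{itemize}
\item[(i)] $Q \cong Q(G)$ for some $s$-generated hyperbolic group $G$ in which all proper free quasiconvex subgroups of rank $s$ are engulfed.
\item[(ii)] $Q \cong Q(G)$ for some $s$-generated hyperbolic group $G$ such that all proper $s$-generated subgroups of $G$ are engulfed and $G/Q(G)$ is torsion-free.
\item[(iii)] $Q$ is finite and abelian.
\end{itemize}
\end{thm}

The implication (i)$\Rightarrow$(iii) is a short addition to Theorem A, and the work lies in (iii)$\Rightarrow$(ii). One half of that work is an embedding theorem.

\begin{thm}\label{thm:embed}
Let $s \ge 2$ and let $A$ be a hyperbolic group such that $Q(A)$ is finite and central. Then $A$ is a quasiconvex subgroup of an $s$-generated hyperbolic group $G$ such that $Q(G)=Q(A)$, $G$ maps onto $(\Z/2)^s$, and every proper $s$-generated subgroup of $G$ is engulfed. If $A/Q(A)$ is torsion-free, then so is $G/Q(G)$.
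\end{thm}

This provides a converse to Theorem A.

\begin{cor}\label{cor:converse}
A hyperbolic group has finite $Q(\cdot)$ if and only if one of its finite index subgroups is a quasiconvex subgroup of a group satisfying the assumptions of Theorem A with $s=2$. A torsion-free hyperbolic group is residually finite if and only if it is a quasiconvex subgroup of a torsion-free group satisfying these assumptions.
\end{cor}

The other half is to find a group $A$ with the prescribed finite residual. This is done in Section \ref{sec:ext} with a central extension that behaves like Deligne's extension of the symplectic group \cite{Del78}, but whose base is hyperbolic. The same examples limit how far the assumptions of Theorems A and B can be weakened.

\begin{cor}\label{cor:rank}
For each $s \ge 3$ there is an $s$-generated hyperbolic group with infinite finite residual in which all $(s-1)$-generated subgroups are engulfed. The class of groups satisfying the assumptions of Theorem A for some $s$ is not closed under free products.
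\end{cor}

\begin{cor}\label{cor:notgferf}
For each $s \ge 2$ there is a torsion-free, residually finite, $s$-generated hyperbolic group which engulfs all of its proper $s$-generated subgroups but is not GFERF.
\end{cor}

We do not settle the question, raised in the last section of \cite{Min}, of whether $Q(G)$ must be trivial under the stronger assumptions of Theorem B. Our examples do not satisfy those assumptions (see Remark \ref{rem:notQE}).

\section{Preliminaries}

\begin{remark}\label{rem:Q}
Any homomorphism $A \to G$ maps $Q(A)$ into $Q(G)$, and $Q(A)=Q(G)$ if $A$ is a finite index subgroup of $G$. If $N$ is normal in $G$ and $G/N$ is residually finite, then $Q(G) \le N$. A free product of residually finite groups is residually finite.
\end{remark}

Recall that a finitely generated subgroup of a hyperbolic group is quasiconvex if and only if it is undistorted. Hyperbolicity and quasiconvexity are not affected by factoring out a finite normal subgroup.

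For small cancellation theory we follow \cite[Ch. V]{LS}. The {\it letters} of a free product are the non-trivial elements of its factors, and $|w|$ is the number of letters in a reduced word $w$. The next lemma collects known results.

\begin{lemma}\label{lem:sc}
Let $P$ be a free product of finitely many groups, and let $G$ be its quotient by the normal closure of finitely many cyclically reduced words whose symmetrization $\mathcal R$ satisfies $C'(\lambda)$, where $\lambda \le 1/20$.
\begin{itemize}
\item[(a)] Every non-trivial reduced word which is trivial in $G$ contains a subword of some cyclically reduced $r \in \mathcal R$ of length greater than $(1-3\lambda)|r|$. In particular, the factors embed in $G$.
\item[(b)] If the factors are torsion-free and no relator is a proper power, then $G$ is torsion-free.
\item[(c)] If the factors are hyperbolic, then $G$ is hyperbolic and the factors are quasiconvex in $G$.
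\item[(d)] If the factors are finite, then $G$ is GFERF.
\end{itemize}
The factors of an amalgamated free product also embed in each of its $C'(1/6)$ quotients.
\end{lemma}

Claims (a), (b) and the last sentence are \cite[Thms. V.9.3, V.10.1, V.11.2]{LS}. By (a), $G$ is hyperbolic relative to the factors, so (c) follows from \cite[Cor. 2.41, Lemma 5.4]{Osin}. In (d), $G$ acts properly and cocompactly on a CAT(0) cube complex by the theorem of Martin and Steenbock \cite{MS}, and such hyperbolic groups are GFERF by Agol \cite{Agol} and Haglund and Wise \cite{HW}.

\begin{lemma}[{\cite[Thm. 1.1]{Min2}}]\label{lem:prod}
In a GFERF hyperbolic group, every product of finitely many cosets of quasiconvex subgroups is closed in the profinite topology.
\end{lemma}

\begin{lemma}\label{lem:hull}
Let $\HH$ be a complete simply connected Riemannian manifold with curvature in $[-4,-1]$, and let $c \ge 0$. There is $R>0$ with the following property. Suppose that any two points of a closed set $Z \subseteq \HH$ are joined by a path in $Z$, each of whose subpaths of length at most $R$ is at most $c$ longer than the distance between its ends. Then the closed convex hull of $Z$ lies in the open $R$-neighborhood of $Z$.
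\end{lemma}

\begin{proof}
For all large $R$ such paths are quasigeodesics with constants independent of $R$, and so they are uniformly close to geodesics \cite[Ch. 3]{CDP}. Thus $Z$ is $\eta$-quasiconvex with $\eta$ independent of $R$. By \cite[Prop. 2.5.4]{Bow} its convex hull lies in its $\eta'$-neighborhood, where $\eta'$ depends only on $\eta$. Take $R>\eta'$.
\end{proof}

Finally, we need two facts from algebraic geometry. Let $k$ be a finitely generated subfield of $\C$. The $3$-adic Tate module of an abelian variety $Y$ over $k$ is $TY=H_1(Y(\C),\Z)\otimes\Z_3$, and $\Gal(\bar k/k)$ acts on it. Given a smooth projective geometrically connected variety $X$ over $k$ and $x,y \in X(k)$, let $\widehat\pi(X;x,y)$ be the profinite completion of the set of homotopy classes of paths from $x$ to $y$ in $X(\C)$.

\begin{lemma}[{\cite[Exp. V, IX, X, XII]{SGA}}]\label{lem:galois}
The group $\Gal(\bar k/k)$ acts on the sets $\widehat\pi(X;x,y)$, compatibly with concatenation of paths and with morphisms defined over $k$. If $\cY \to X$ is an abelian scheme defined over $k$, and $\mu(p):T\cY_y \to T\cY_x$ is the parallel transport backwards along $p \in \widehat\pi(X;x,y)$, then
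$$\mu(\sigma p)=\sigma\circ\mu(p)\circ\sigma^{-1} \quad\mbox{for all } \sigma \in \Gal(\bar k/k).$$
\end{lemma}

Indeed, $\widehat\pi(X;x,y)$ is the set of isomorphisms between the two fibre functors on finite \'etale covers of $X_{\bar k}$, and the covers $\cY[3^n]\to X$ are defined over $k$.

\begin{lemma}[{Faltings \cite[Ch. VI, \S 3]{FW}}]\label{lem:faltings}
For abelian varieties $Y,Y'$ over $k$, the natural map $\Hom_k(Y,Y')\otimes\Z_3 \to \Hom_{\Gal(\bar k/k)}(TY,TY')$ is bijective.
\end{lemma}

\section{Quotients of free products}\label{sec:embed}

Fix $s \ge 2$ and a residually finite hyperbolic group $P_0$ which has a non-cyclic finite quotient. Let $a_1,\dots,a_d$ be non-trivial elements generating $P_0$. For $j=1,\dots,s$ let $P_j=\langle x_j\rangle$ be infinite cyclic, and put $P=P_0*P_1*\dots*P_s$.

The word $b_l=x_1^lx_2^l\cdots x_s^l$ will be called a {\it block}. Let $n$ be a multiple of $4$ which is sufficiently large in terms of $s$, and define
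\begin{equation}\label{eq:rel}
r_i=a_i^{-1}b_{in+1}b_{in+2}\cdots b_{in+n},\qquad i=1,\dots,d.
\end{equation}
Each of these words has length $\ell=sn+1$. Let $G$ be the quotient of $P$ by their normal closure. It is generated by $x_1,\dots,x_s$. The exponent sum of each $x_j$ in each $r_i$ is even, so there is an epimorphism $G \to (\Z/2)^s$ killing $P_0$. By a {\it relator subword} we mean a subword of a cyclic permutation of some $r_i^{\pm1}$.

A choice of finite quotients $P_j \to \bar P_j$, $j=0,\dots,s$, is {\it admissible} if each of these maps is injective on the set consisting of $1$ and those letters of the words $r_i^{\pm1}$ that lie in $P_j$. For such a choice put $\bar P=\bar P_0*\dots*\bar P_s$, and let $\bar G$ be the quotient of $\bar P$ by the normal closure of the images of the words \eqref{eq:rel}. Thus $G$ maps onto $\bar G$.

The residual finiteness in the next lemma is a special case of a theorem of Einstein and Ng \cite{EN}.

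\begin{lemma}\label{lem:basic}
The relators \eqref{eq:rel} satisfy $C'(4/\ell)$ over $P$ and over every admissible $\bar P$. A non-trivial reduced word of $P$ (of $\bar P$) which is trivial in $G$ (in $\bar G$) contains a relator subword of length $\ell-14$. The group $G$ is residually finite.
\end{lemma}

\begin{proof}
An element of the symmetrized set is a cyclic permutation of some $r_i^{\pm1}$, possibly with one letter split between its two ends. Its second or third letter is a power of some $x_j$, and this power occurs only once in all of the words $r_i^{\pm1}$ together. So the element is determined by its first three letters. Hence pieces have length at most $3$, which gives $C'(4/\ell)$. The second claim now follows from Lemma \ref{lem:sc}(a).

A shortest word $w$ representing a non-trivial element of $G$ contains no relator subword of length $\ell-14$. Choose admissible quotients which identify no two of the following: $1$, the letters of $w$, and the letters of the $r_i^{\pm1}$. The image of $w$ is then reduced and contains no such subword either, so it is non-trivial in $\bar G$. The latter group is residually finite by Lemma \ref{lem:sc}(d).
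\end{proof}

Let $T$ be the Bass--Serre tree of $P$ which has {\it element vertices} $g \in P$, {\it factor vertices} $gP_j$, and an edge between $g$ and $gP_j$ for all $g$ and $j$. The geodesic from $g$ to $gw$ spells the reduced word $w$, one letter being read at each factor vertex. For a finitely generated subgroup $K \le P$, let $T_K$ be the subtree spanned by the element vertices belonging to $K$. A reduced word is {\it $K$-readable} if it is spelled by a geodesic in $T_K$.

The quotient $\Theta_K=K\backslash T_K$ is a finite graph of groups with trivial edge groups and with fundamental group $K$. Its base vertex is the image of $1$, and paths in this graph of groups between element vertices have labels in $P$. By Grushko's theorem, if $K$ is $s$-generated then
\begin{equation}\label{eq:grushko}
\beta_1(\Theta_K)+\sum_v \mathrm{rank}(K_v)\le s,
\end{equation}
where $\beta_1$ is the first Betti number and the $K_v$ are the vertex groups.

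The surgery in the following proof is that of Arzhantseva and Ol'shanskii \cite{AO}; see also \cite{KS}.

\begin{lemma}\label{lem:AO}
Every proper $s$-generated subgroup $M<G$ is the image of an $s$-generated subgroup $K \le P$ such that no relator subword of length $\ell-40$ is $K$-readable.
\end{lemma}

\begin{proof}
Among the $s$-generated subgroups of $P$ with image $M$, choose $K$ so that $\Theta=\Theta_K$ has the fewest edges. Call a vertex of $\Theta$ {\it special} if it is the base vertex, has a non-trivial group, or has degree at least $3$. All other vertices have degree $2$. By \eqref{eq:grushko} and a count of the Euler characteristic, the special vertices cut $\Theta$ into at most $3s$ arcs.

Suppose that a relator subword $u$ of length $\ell-40$ is $K$-readable. After inverting $u$ if necessary, there is a word $u'$ of length $40$ such that $uu'$ is a cyclic permutation of some $r_i$. Let $\pi$ be the projection to $\Theta$ of a geodesic spelling $u$. It does not backtrack at vertices with trivial group. At a factor vertex with trivial group, the two edges used by $\pi$ determine the letter read, up to inversion. No two letters of $u$ are equal or mutually inverse, so each unordered pair of edges at such a vertex is used at most once. In particular, $\pi$ visits each non-special factor vertex at most once.

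{\bf Case 1:} $\pi=\pi_1\tau\pi_2$, where $\tau$ spells $41$ letters and contains no special vertex. Then $\tau$ is an embedded arc, and $\pi_1,\pi_2$ avoid its interior. Form a graph of groups $\Theta'$ by deleting the interior of $\tau$ and attaching a new arc $\tau'$, with trivial vertex groups, which spells $u'$ and runs from the end of $\pi$ to its start. Let $K' \le P$ consist of the labels of loops at the base vertex of $\Theta'$.

The graph $\Theta'$ is connected, and has the same Euler characteristic and the same non-trivial vertex groups as $\Theta$. Its fundamental group is therefore isomorphic to $K$, so $K'$ is $s$-generated. The loop $\pi_1\tau\pi_2\tau'$ has trivial label in $G$. Hence a passage through either of $\tau$, $\tau'$ can be replaced by a detour through the other, and $K'$ also has image $M$.

The labels define an equivariant simplicial map from the Bass--Serre tree of $\Theta'$ to $T$. Its image is a $K'$-invariant subtree containing $1$, so it contains $T_{K'}$. Thus $\Theta_{K'}$ has at most as many edges as $\Theta'$, which has fewer than $\Theta$. This contradicts the choice of $K$.

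{\bf Case 2:} there is no such $\tau$. Among the maximal subpaths of $\pi$ that avoid the special vertices, at most $3s+2$ contain a factor vertex, and each contains at most $42$ of them. At most $(6s)^2$ letters are read at special vertices with trivial group. So the number of letters read at vertices with trivial group is bounded in terms of $s$. Since $n$ is large, $u$ contains four consecutive blocks $b_lb_{l+1}b_{l+2}b_{l+3}$ all of whose letters are read at vertices with non-trivial groups.

For each $j=1,\dots,s$ there is thus a vertex $o_j$ of type $P_j$ with a non-trivial group. By \eqref{eq:grushko}, no other vertex has a non-trivial group, and $\Theta$ is a tree. While reading the four blocks, $\pi$ visits $o_1,\dots,o_s,o_1,\dots$ in cyclic order. For $1 \le q<4s$, let $c_q$ be the element vertex between the $q$-th visit and the next one.

Two distinct vertices of a tree have at most one common neighbor, so the sequence $(c_q)$ has period $s$. A walk in a tree first returns to a vertex along the edge by which it left, so $c_q=c_{q+s-1}$ for $q \le 3s$. Hence all $c_q$ are equal to one vertex $Kg$. Reading the two middle blocks gives
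$$Kgx_j^{l+1}=Kg=Kgx_j^{l+2},\qquad j=1,\dots,s.$$
Therefore $gx_jg^{-1}\in K$ for all $j$, and $M=G$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:engulf}
Every proper $s$-generated subgroup $M<G$ is engulfed.
\end{lemma}

\begin{proof}
We may assume that $M$ maps onto $(\Z/2)^s$. Let $K$ be given by Lemma \ref{lem:AO}. The vertex groups of type $P_0$ in $\Theta_K$ die in $(\Z/2)^s$, so they are trivial by \eqref{eq:grushko}.

For each factor vertex $v$ of $\Theta_K$ choose a lift $gP_j$ in $T_K$, and identify $K_v$ with $P_j\cap g^{-1}Kg$. The edges at $v$ correspond to finitely many distinct cosets $K_vp$ in $P_j$; fix their representatives $p$. A letter $y$ can be read between the edges $K_vp$ and $K_vp'$ if and only if $pyp'^{-1}\in K_v$.

Each $K_v$ is separable in $P_j$, because either $j=0$ and $K_v$ is trivial, or $P_j$ is cyclic. So we can choose admissible quotients such that $\bar P_0$ is not cyclic and
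\begin{equation}\label{eq:sep}
pyp'^{-1}\notin K_v \ \Longrightarrow\ \bar p\,\bar y\,\bar p'^{-1}\notin \bar K_v
\end{equation}
for all $v,p,p'$, whenever $y$ is $1$ or a letter of some $r_i^{\pm1}$.

Replace the vertex groups and labels of $\Theta_K$ by their images in $\bar P$. By \eqref{eq:sep} with $y=1$, the Bass--Serre tree of the new graph of groups maps locally injectively, hence injectively, to the tree of $\bar P$. Its fundamental group acts freely on edges, and is therefore isomorphic to the image $\bar K$ of $K$ in $\bar P$. Consequently every finite subgroup of $\bar K$ is cyclic.

Call a reduced word of $\bar P$ {\it readable} if it is spelled in this embedded tree. The reduced forms of elements of $\bar K$ are readable, and so are all subwords of readable words. By \eqref{eq:sep} and the choice of $K$, no relator subword of length $\ell-40$ is readable.

We claim that if $u$ is readable and $w$ is a reduced word of $\bar P$ with $u=w$ in $\bar G$, then
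\begin{equation}\label{eq:qi}
|u|\le \ell\,|w|.
\end{equation}
Use induction on $|w|$. We may assume that $u \ne w$ in $\bar P$. If $e$ letters of $u$ are cancelled or consolidated in $uw^{-1}$, then the reduced form of this element is $u_1w_1$, where $u_1$ is the prefix of $u$ of length $|u|-e$ and $|w_1|\le |w|-e+1$. By Lemma \ref{lem:basic}, $u_1w_1$ contains a relator subword of length $\ell-14$. At most $\ell-41$ of its letters lie in $u_1$, so at least $27$ lie in $w_1$.

Replace this subword by the word of length $14$ that is equal to it in $\bar G$. We obtain a relation $u_2w_2=1$ in $\bar G$, where $u_2$ is a prefix of $u$ and
$$|u_2|\ge |u|-e-\ell,\qquad |w_2|\le |w|-e-12.$$
The induction hypothesis gives $|u|\le e+\ell+\ell(|w|-e-12)\le \ell|w|$, proving \eqref{eq:qi}.

By \eqref{eq:qi}, $\bar K$ maps isomorphically onto the image $\bar M$ of $M$ in $\bar G$. Since $\bar K$ is undistorted in the virtually free group $\bar P$, \eqref{eq:qi} also shows that $\bar M$ is quasiconvex in $\bar G$. Moreover, $\bar M\neq\bar G$, because $\bar G$ contains the non-cyclic finite group $\bar P_0$. By Lemma \ref{lem:sc}(d), $\bar M$ lies in a proper finite index subgroup of $\bar G$. The preimage of that subgroup engulfs $M$.
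\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}.]
Write $Q=Q(A)$ and let $F_2$ be free of rank $2$. The group $A*_Q(Q\times F_2)$ is hyperbolic and contains $A$ as a quasiconvex subgroup. Its quotient by $Q$ is $(A/Q)*F_2$, so its finite residual is $Q$ by Remark \ref{rem:Q}. Replacing $A$ by this group, we may assume that $P_0=A/Q$ has a non-cyclic finite quotient.

Choose generators $a_1,\dots,a_d$ of $A$ outside $Q$, and let $P$ and $G$ be the groups constructed above from their images in $P_0$. The amalgam
$$\widetilde P=A*_Q(Q\times P_1)*_Q\dots*_Q(Q\times P_s)$$
is a central extension of $P$ by $Q$. Formula \eqref{eq:rel} defines elements $\tilde r_i\in\widetilde P$. Let $\widetilde G$ be the quotient of $\widetilde P$ by their normal closure.

The words $r_i^{\pm1}$ are pairwise non-conjugate in $P$, and each generates its own centralizer. Since $Q$ is central, it follows that distinct conjugates of the elements $\tilde r_i^{\pm1}$ have distinct images in $P$. Hence pieces over $\widetilde P$ project to pieces of the same length over $P$, and $A$ embeds in $\widetilde G$ by Lemma \ref{lem:sc}. Thus $\widetilde G$ is a central extension of $G$ by $Q$, and it is generated by $x_1,\dots,x_s$.

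By Lemma \ref{lem:sc}, $\widetilde G$ is hyperbolic, $A$ is quasiconvex in it, and $G$ is torsion-free if $P_0$ is. Since $G$ is residually finite, Remark \ref{rem:Q} gives $Q(\widetilde G)=Q$. A proper $s$-generated subgroup of $\widetilde G$ either maps onto $G$, in which case it has finite index, or has proper image, in which case Lemma \ref{lem:engulf} applies. In both cases it is engulfed. So $\widetilde G$ is the required group.
\end{proof}

\section{A central extension of a hyperbolic group}\label{sec:ext}

The input for Theorem \ref{thm:embed} will come from the following statement.

\begin{thm}\label{thm:ext}
There are a torsion-free residually finite hyperbolic group $B$ and a central extension $1\to\langle z\rangle\to\widetilde B\to B\to1$, with $z$ of infinite order, such that $z\in Q(\widetilde B)$.
\end{thm}

We start from a tetrahedron of complex hyperplanes in complex hyperbolic $3$-space and move it by a Galois automorphism. The result is an arrangement that contains no tetrahedron, although each of its compact quotients contains one homologically. The use of Galois conjugation to change the topology of a variety while preserving its finite covers goes back to Serre \cite{Serre}.

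Let $\zeta=e^{\pi i/4}$, $\cO=\Z[\zeta]$ and $L=\cO^4$, and consider the Hermitian form
$$h(x,y)=-\sqrt2\,x_0\bar y_0+x_1\bar y_1+x_2\bar y_2+x_3\bar y_3.$$
The two embeddings $\zeta\mapsto\pm\zeta$ both fix $i$, and they identify $L\otimes_\Z\R$ with $\C^4\oplus\C^4$. The form has signature $(3,1)$ on the first summand and is positive definite on the second. In particular, $h(w,w)\neq0$ for all non-zero $w \in L$. Unless stated otherwise, we work in the first summand.

Let $\HH$ be the space of negative lines in $\C^4$, with the complex hyperbolic metric of curvature in $[-4,-1]$. For a positive definite subspace $W$, let $W^\perp\subseteq\HH$ be the totally geodesic subspace of lines orthogonal to $W$. When $W$ is spanned by one vector $w$, we call $w^\perp$ a {\it hyperplane}. If $h(x,x)=-1$ and $x_W$ is the orthogonal projection of $x$ to $W$, then
\begin{equation}\label{eq:dist}
\sinh^2 d([x],W^\perp)=h(x_W,x_W).
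\end{equation}

Let $\Gamma$ be the group of $\cO$-linear isometries of $(L,h)$ congruent to the identity modulo $3$. It is torsion-free and residually finite. The vectors
$$e_0=(1,0,0,0),\quad e_1=(1,1,0,0),\quad e_2=(1,0,1,0),\quad e_3=(1,0,0,1)$$
are negative and linearly independent. Put $z_a=[e_a]\in\HH$. For each $i\in\{0,1,2,3\}$ choose a non-zero $v_i\in L$ orthogonal to all $e_a$ with $a\neq i$. The $v_i$ are linearly independent, and any three of them span a positive definite subspace.

For $I\subseteq\{0,1,2,3\}$ with $|I|\ge2$, set
$$\HH_I=\HH\cap\bigcap_{i\notin I}v_i^\perp,\qquad \Gamma_I=\{g\in\Gamma \mid gv_i=v_i \mbox{ for all } i\notin I\}.$$
Then $z_a\in\HH_I$ for $a\in I$. The group $\Gamma_I$ is an arithmetic subgroup of the unitary group of an anisotropic form, so it acts properly and cocompactly on $\HH_I$ \cite{BHC}. The action is free because $\Gamma_I$ is torsion-free. By the theorems of Kodaira and Chow, the manifolds $X_I=\Gamma_I\backslash\HH_I$ are projective, and the natural maps $X_I\to X_J$, for $I\subseteq J$, are algebraic.

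We write $\Gamma_{ab}$ for $\Gamma_{\{a,b\}}$, and similarly for triples. Hats denote profinite completions. Put $\cO_3=\cO\otimes\Z_3$ and $L_3=L\otimes\Z_3$. Each $\widehat\Gamma_I$ acts on $L_3$, preserving $h$ and fixing $v_i$ for $i \notin I$. For $t\in\cO_3^\times$, let $t_a$ be the $\cO_3$-linear automorphism of $L\otimes\Q_3$ which multiplies $e_a$ by $t$ and fixes $v_i$ for all $i\neq a$.

The next lemma is essentially an instance of Shimura's reciprocity law.

\begin{lemma}\label{lem:exotic}
For infinitely many $t\in\cO_3^\times$ there exist elements $\gamma_{ab}=\gamma_{ba}^{-1}\in\widehat\Gamma_{ab}$ such that, for all distinct $a,b,c$,
\begin{itemize}
\item[(a)] $\gamma_{ab}\gamma_{bc}\gamma_{ca}=1$ in $\widehat\Gamma_{abc}$;
\item[(b)] $\gamma_{ab}$ acts on $L_3$ as $t_at_b^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in\HH$, let $J_x$ be the complex structure on $L\otimes_\Z\R=\C^4\oplus\C^4$ which is multiplication by $-i$ on the line $x$, and by $i$ on its orthogonal complement and on the second summand. These structures form a $\Gamma$-equivariant holomorphic family, polarized by the alternating form $\mathrm{Tr}_{\Q(\zeta)/\Q}(i\,h)$. They define an abelian scheme $\cY$ over $\Gamma\backslash\HH$ whose monodromy is the action of $\Gamma$ on $L$ (see \cite{Shimura} and \cite[4.4.3]{Del71}).

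Let $Y_\pm$ be the torus $(\cO\otimes\R)/\cO$ with the complex structure $(\pm i,i)$. For each $a$, the map $(c,(c_j)_{j\ne a})\mapsto ce_a+\sum_{j\neq a}c_jv_j$ induces an $\cO$-linear isogeny
\begin{equation}\label{eq:isog}
Y_-\times Y_+^3\longrightarrow\cY_{z_a}.
\end{equation}
In particular, $Y_+$ and $Y_-$ are abelian varieties. An $\cO$-linear homomorphism $Y_+\to Y_-$ is multiplication by an element of $\cO$, and it is holomorphic only if that element is $0$.

Choose a finitely generated field $k\subset\C$ over which the following are defined: the varieties $X_I$ and the maps between them, the images of the points $z_a$, the scheme $\cY$, the varieties $Y_\pm$ with their $\cO$-actions, and the isogenies \eqref{eq:isog}. Then $\Gal(\bar k/k)$ acts on $TY_\pm=\cO_3$ through characters $\chi_\pm$ with values in $\cO_3^\times$.

The character $\chi_-/\chi_+$ has infinite image. Otherwise, after a finite extension of $k$, there would be an $\cO$-linear Galois-equivariant isomorphism $TY_+\to TY_-$. By Lemma \ref{lem:faltings} and the flatness of $\Z_3$ over $\Z$, there would then be a non-zero $\cO$-linear homomorphism $Y_+\to Y_-$.

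For $a,b\in I$, associate to $g\in\Gamma_I$ the projection of a path in $\HH_I$ from $z_a$ to $gz_b$. This identifies $\widehat\Gamma_I$ with $\widehat\pi(X_I;z_a,z_b)$. Under this identification concatenation becomes multiplication, and $\mu(g)$ becomes the action of $g$ on $L_3$. Let $p_{ab}$ be the path in $X_{ab}$ corresponding to $1$. Then $p_{ba}=p_{ab}^{-1}$, and the loop $p_{ab}p_{bc}p_{ca}$ is trivial in $X_{abc}$.

Given $\sigma\in\Gal(\bar k/k)$, put $\gamma_{ab}=\sigma p_{ab}$ and $t=\chi_-(\sigma)/\chi_+(\sigma)$. Lemma \ref{lem:galois} gives $\gamma_{ab}=\gamma_{ba}^{-1}$ and (a). By \eqref{eq:isog}, $\sigma$ acts on $T\cY_{z_a}=L_3$ as $\chi_+(\sigma)t_a$, so the formula in Lemma \ref{lem:galois} gives (b).
\end{proof}

Let $D_0=\det(v_0,\dots,v_3)\neq0$. The set $\mathcal D=\{D\in\cO\mid D\bar D=D_0\bar D_0\}$ is finite, since its elements are bounded in both embeddings. Fix $t$ and $\gamma_{ab}$ as in Lemma \ref{lem:exotic}, with $tD_0\notin\mathcal D$, and put $u_i=t_0v_i$. Then
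$$u_i=v_i\quad\mbox{and}\quad u_0=\gamma_{0i}v_0\qquad\mbox{for } i=1,2,3.$$
In particular, all $u_i$ lie in $L_3$. Since $\gamma_{0a}$ preserves $h$ and fixes $v_i$ for $i\notin\{0,a\}$, and since $\det t_0=t$, we have
\begin{equation}\label{eq:gram}
h(u_i,u_j)=h(v_i,v_j)\ \mbox{ for all } i,j,\qquad \det(u_0,\dots,u_3)=tD_0.
\end{equation}

There is $c\ge0$ such that any points $p\in v_i^\perp$ and $q\in v_j^\perp$ are joined in $v_i^\perp\cup v_j^\perp$ by a path of length at most $d(p,q)+c$. Indeed, consider a triangle with vertices $p$, $q$ and a point of $v_i^\perp\cap v_j^\perp$. As it is slim, some point of $[p,q]$ is uniformly close to both hyperplanes. By \eqref{eq:dist}, this point is uniformly close to their intersection.

Let $R$ be the constant of Lemma \ref{lem:hull} for this $c$. For an integer $N\ge1$, define
$$\cW_i=\{w\in L\mid h(w,w)=h(v_i,v_i),\ w\equiv u_i \bmod 3^N\},\qquad i=0,1,2,3.$$

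\begin{lemma}\label{lem:arr}
The hyperplanes $w^\perp$, $w\in\bigcup_i\cW_i$, form a locally finite family. If $N$ is large enough, then:
\begin{itemize}
\item[(a)] $h(w,w')=h(v_i,v_j)$ whenever $w\in\cW_i$, $w'\in\cW_j$ and both $w^\perp$ and $w'^\perp$ meet one closed ball of radius $R$;
\item[(b)] there are no vectors $w_i\in\cW_i$, $i=0,1,2,3$, with $h(w_i,w_j)=h(v_i,v_j)$ for all $i,j$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:dist}, the vectors of $\C^4$ of a given positive norm whose hyperplanes meet a given closed ball form a compact set. The sets $\cW_i$ are bounded in the second embedding, where $h$ is definite. As $L$ is discrete in $\C^4\oplus\C^4$, the family is locally finite.

The same two observations, together with the homogeneity of $\HH$, bound the number $h(w,w')\in\cO$ from (a) in both embeddings. So it belongs to a finite set independent of $N$. By \eqref{eq:gram} it is congruent to $h(v_i,v_j)$ modulo $3^N$, and (a) follows.

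For vectors as in (b), comparing Gram determinants shows that $\det(w_0,\dots,w_3)$ lies in $\mathcal D$. By \eqref{eq:gram} it is congruent to $tD_0\notin\mathcal D$ modulo $3^N$. This is impossible for large $N$.
\end{proof}

Fix such an $N$, and let $\Gamma'$ be the subgroup of elements of $\Gamma$ congruent to the identity modulo $3^N$. It preserves each $\cW_i$. Let $Z$ be the connected component of $z_0$ in the union of the hyperplanes from Lemma \ref{lem:arr}; it contains $v_1^\perp$, $v_2^\perp$ and $v_3^\perp$. Let $C$ be the closed convex hull of $Z$, and define $B$ to be the stabilizer of $Z$ in $\Gamma'$.

\begin{lemma}\label{lem:B}
The set $C$ lies in the open $R$-neighborhood of $Z$, and $B$ acts freely, properly and cocompactly on $C$. In particular, $B$ is torsion-free, residually finite and hyperbolic.
\end{lemma}

\begin{proof}
Suppose that $p,q\in Z$ and $d(p,q)\le R$. Say $p\in w^\perp$ and $q\in w'^\perp$, where $w\in\cW_i$ and $w'\in\cW_j$. By Lemma \ref{lem:arr}(a), $h(w,w')=h(v_i,v_j)$. If $i=j$, then $w-w'$ has norm $0$, so $w=w'$. If $i\neq j$, then by Witt's theorem some element of $U(3,1)$ takes $(w,w')$ to $(v_i,v_j)$. In both cases $p$ and $q$ are joined in $Z$ by a path of length at most $d(p,q)+c$. Thus shortest paths in $Z$ satisfy the assumption of Lemma \ref{lem:hull}, and the first claim follows.

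Choose a compact set $\Omega$ with $\Gamma'\Omega=\HH$. By local finiteness, only finitely many $\Gamma'$-translates of $Z$ meet $\Omega$, say $f_1^{-1}Z,\dots,f_r^{-1}Z$. Then $Z\subseteq\bigcup_jBf_j\Omega$. So $B$ acts cocompactly on $Z$, and hence on the CAT$(-1)$ space $C$. The other properties are inherited from $\Gamma$.
\end{proof}

For $x\in C$ put
$$\phi_i(x)=\max\Bigl\{0,\ R-d\Bigl(x,\bigcup_{w\in\cW_i}w^\perp\Bigr)\Bigr\},\qquad i=0,1,2,3.$$
These functions are continuous and $B$-invariant. At every point at least one of them is positive, by Lemma \ref{lem:B}, and at least one is zero, by Lemma \ref{lem:arr}. After division by their sum they are the barycentric coordinates of a map
$$\psi:B\backslash C\longrightarrow\Sigma,$$
where $\Sigma\cong S^2$ is the boundary of the simplex with vertices $0,1,2,3$. Since $C$ is contractible, the pullback of a generator of $H^2(\Sigma;\Z)$ is a class $\alpha\in H^2(B;\Z)$.

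\begin{lemma}\label{lem:persist}
For every finite index normal subgroup $B'$ of $B$ and every $m\ge2$, the image of $\alpha$ in $H^2(B';\Z/m)$ is non-zero.
\end{lemma}

\begin{proof}
We will choose elements $g_{ab}=g_{ba}^{-1}\in\Gamma_{ab}$ close to $\gamma_{ab}$, always with $g_{ab}\equiv\gamma_{ab}$ modulo $3^N$. Write $g_0=1$ and $g_a=g_{0a}$ for $a\neq0$. Then
\begin{equation}\label{eq:types}
g_av_i\in\cW_i\quad\mbox{and}\quad g_av_i^\perp\subseteq Z\qquad\mbox{whenever } a\neq i.
\end{equation}
Indeed, for $i\neq0$ we have $g_av_i=v_i$. For $i=0$ we have $g_av_0\equiv u_0$ modulo $3^N$, and $g_av_0^\perp$ contains the point $g_az_a\in\HH_{0a}\subseteq Z$.

Let $\Lambda_i$ be the stabilizer of $v_i$ in $\Gamma$, so that $\Lambda_i=\Gamma_{abc}$ when $\{a,b,c,i\}=\{0,1,2,3\}$. Put
$$S_0=\Lambda_0\cap g_1^{-1}B'g_1,\qquad S_i=\Lambda_i\cap B'\quad(i=1,2,3).$$
An element of $\Gamma'$ preserving a hyperplane of $Z$ belongs to $B$. So $S_i$ has finite index in $\Lambda_i$ by \eqref{eq:types}. The group $S_0$ does not depend on the choice of $g_1$: two choices differ on the left by an element of $\Gamma_{01}\cap\Gamma'\le B$, and $B'$ is normal in $B$.

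The subgroups $[S_i,S_i]S_i^m$ also have finite index in $\Lambda_i$. By Lemma \ref{lem:exotic}(a) we can now choose the $g_{ab}$ so that
\begin{equation}\label{eq:close}
g_{ab}g_{bc}g_{ca}\in[S_i,S_i]S_i^m\quad\mbox{whenever }\{a,b,c,i\}=\{0,1,2,3\}.
\end{equation}
Applied to the triples $(0,a,b)$, this gives
\begin{equation}\label{eq:match}
g_ag_{ab}\in B'g_b\quad\mbox{for all } a\neq b,
\end{equation}
the cases $a=0$ and $b=0$ being trivial.

Let $y_a$ be the image of $g_az_a$ in $B'\backslash C$, and let $q_{ab}$ be the image of the geodesic $g_a[z_a,g_{ab}z_b]$. By \eqref{eq:match}, $q_{ab}$ runs from $y_a$ to $y_b$ and is the reverse of $q_{ba}$. Let $U_i\subseteq B'\backslash C$ be the set where $\phi_i>0$. By \eqref{eq:types}, $y_a\in U_i$ for $i\neq a$, and $q_{ab}\subseteq U_i$ for $i\notin\{a,b\}$.

Take $a<b<c$ and let $i$ be the remaining index. Thus $a=1$ if $i=0$, and $a=0$ otherwise. Translation by $g_a$ induces a map $S_i\backslash v_i^\perp\to U_i$. By \eqref{eq:match}, the loop $q_{ab}q_{bc}q_{ca}$ is the image under this map of the broken geodesic with vertices
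$$z_a,\quad g_{ab}z_b,\quad g_{ab}g_{bc}z_c,\quad g_{ab}g_{bc}g_{ca}z_a.$$
By \eqref{eq:close}, this broken geodesic projects to a loop in $S_i\backslash v_i^\perp$ which is null-homologous modulo $m$. Hence $q_{ab}+q_{bc}-q_{ac}$ bounds a singular chain in $U_i$ with coefficients in $\Z/m$.

We have constructed an augmentation-preserving chain map, over $\Z/m$, from the simplicial chains of $\Sigma$ to the singular chains of $B'\backslash C$. It sends each face $I$ into $\bigcap_{i\notin I}U_i$. After composing with the map $\psi':B'\backslash C\to\Sigma$ induced by $\psi$, each face $I$ is sent into the open star of the complementary face, and this star is contractible.

The same is true of the chain map induced, after barycentric subdivision, by the homeomorphism of $\Sigma$ that exchanges the barycenters of complementary faces. By the acyclic carrier theorem the two chain maps are homotopic. Therefore $\psi'_*:H_2(B'\backslash C;\Z/m)\to H_2(\Sigma;\Z/m)$ is onto. So $\alpha$ takes the value $1$ on some class in $H_2(B';\Z/m)$, which proves the lemma.
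\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}.]
Let $\widetilde B$ be the central extension of $B$ with class $\alpha$. Suppose that the image of $z$ under a homomorphism $\theta$ from $\widetilde B$ to a finite group has order $m\ge2$. Then $\ker\theta/\langle z^m\rangle$ projects isomorphically onto a finite index normal subgroup $B'$ of $B$. So the extension $\widetilde B/\langle z^m\rangle$, whose class is $\alpha$ modulo $m$, splits over $B'$. This contradicts Lemma \ref{lem:persist}.
\end{proof}

We record one more property of $B$.

\begin{lemma}\label{lem:Bnot}
The group $B$ is not GFERF.
\end{lemma}

\begin{proof}
The GFERF property passes to quasiconvex subgroups and to finite index overgroups. The subgroup $\Gamma_{012}\cap\Gamma'$ is quasiconvex in $B$, because it acts cocompactly on the convex set $v_3^\perp\subseteq C$. So it suffices to show that $\Gamma_{012}$ is not GFERF.

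The set $F_{ab}=\{g\in\Gamma_{ab}\mid g\equiv\gamma_{ab} \bmod 3^N\}$ is a coset of the quasiconvex subgroup $\Gamma_{ab}\cap\Gamma'$. By Lemma \ref{lem:exotic}(a), the closure of $F_{01}F_{12}F_{20}$ in $\Gamma_{012}$ contains $1$. Suppose that the product itself contains $1$, so that $g_{01}g_{12}=g_{02}$ for some $g_{ab}\in F_{ab}$. Then $w=g_{01}v_0=g_{02}v_0$ lies in $\cW_0$. Since $g_{01}$ fixes $v_2,v_3$ and $g_{02}$ fixes $v_1$, the vectors $w,v_1,v_2,v_3$ contradict Lemma \ref{lem:arr}(b). Thus $F_{01}F_{12}F_{20}$ is not closed, and the claim follows from Lemma \ref{lem:prod}.
\end{proof}

\section{Finite residuals of groups with engulfing}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
Clearly (ii) implies (i). Assume (i). By Theorem A, $Q(G)$ is a finite normal subgroup, so its centralizer has finite index in $G$. The centralizer therefore contains $Q(G)$, which gives (iii).

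Now let $Q$ be a finite abelian group with generators $q_1,\dots,q_r$, where $r\ge1$. Using the groups from Theorem \ref{thm:ext}, define
$$A_j=(\widetilde B\times Q)/\langle(z,q_j^{-1})\rangle,\qquad A=A_1*_Q\dots*_QA_r.$$
Each $A_j$ is a central extension of $B$ by $Q$. Hence $Q$ is central in $A$, and $A/Q\cong B*\dots*B$ is torsion-free, residually finite and hyperbolic. So $A$ is hyperbolic and $Q(A)\le Q$. The natural homomorphism $\widetilde B\to A_j$ sends $z$ to $q_j$, so $q_j\in Q(A)$ by Remark \ref{rem:Q}. Thus $Q(A)=Q$, and Theorem \ref{thm:embed} gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:converse}.]
In both statements the ``if'' part follows from Theorem A and Remark \ref{rem:Q}. Conversely, let $A$ be hyperbolic with $Q(A)$ finite. The centralizer $A'$ of $Q(A)$ has finite index in $A$, and $Q(A')=Q(A)$ is central in $A'$. Apply Theorem \ref{thm:embed} to $A'$ with $s=2$. If $A$ is torsion-free and residually finite, then $A'=A$ and the resulting group is torsion-free.
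\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}.]
Let $G$ be the group with $s-1$ generators and $Q(G)\cong\Z/2$ constructed in the proof of Theorem \ref{thm:main}. The hyperbolic group $G*\Z$ is $s$-generated and maps onto $(\Z/2)^s$, so all of its $(s-1)$-generated subgroups are engulfed. Its finite residual contains the normal closure of $Q(G)$, which is infinite. In particular, $G*\Z$ does not satisfy the assumptions of Theorem A for any generating set, although both $G$ and $\Z$ do.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:notgferf}.]
Apply Theorem \ref{thm:embed} to $A=B$. The resulting group contains $B$ as a quasiconvex subgroup, so it is not GFERF by Lemma \ref{lem:Bnot}.
\end{proof}

\begin{remark}\label{rem:notQE}
For each group $G$ constructed in the proof of Theorem \ref{thm:main}, the quotient $G/Q(G)$ contains $B$ as a quasiconvex subgroup and so is not GFERF. By Theorem B, $G$ has a proper quasiconvex subgroup that is not engulfed, necessarily of rank greater than $s$. To show that $Q(G)$ cannot be removed from Theorem B, one would need an extension of a GFERF hyperbolic group, with finite kernel, that is not residually finite. We do not know whether one exists.
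\end{remark}

\end{document}
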